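\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}{Definition}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\Sc}{\mathcal{S}}
\newcommand{\Gc}{\mathcal{G}}
\newcommand{\Jc}{\mathcal{J}}
\newcommand{\Ac}{\mathcal{A}}

\begin{document}
\title{The Capacity of Coded Caching over Fading Channels with Many Users}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Opportunistic coded caching policies for fading channels are known to be optimal only after the cache placement, the multicast messages and the channel code have been fixed. We optimize over all three. For the Gaussian broadcast channel with i.i.d.\ fading known at the transmitter, we find the exact per-user capacity in the limit of many users and files, for every fading law, power and cache size. The converse covers arbitrary nonlinear placement with coding across files, provided that the transmitter encodes only requested files. It also covers arbitrary transmitters, provided that files are cached separately. The capacity is achieved by uncoded placement with several replication levels, together with superposition coding to nested sets of strong users.

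When the users have different fading laws, a threshold rule gives all but a bounded number of them essentially a fraction $(3+m)/4$ or more of what they get under any such code, where $m$ is the normalized cache size. This holds for all fairness objectives at once. With no assumption on the code, the fraction is $1/2$.
\end{abstract}

\section{Introduction}

A wireless downlink with caches at the receivers offers two gains that grow with the number of users. Coded caching \cite{MN} makes one transmission useful to many users. Opportunistic scheduling directs each transmission to users whose channels are currently strong. The first gain calls for large multicast groups and the second for small ones, so the two compete.

Destounis, Ghorbel, Paschos and Kobayashi \cite{DGPK} balance them with a queueing policy that maximizes an alpha-fair utility of the delivery rates. Its optimality is relative to a class of policies that use the placement and the XOR messages of \cite{MNdec}, and that decode the channel code within each slot. The joint design of placement and delivery is set aside there as a very hard problem. Two questions remain: \emph{At what rate can files be delivered over a fading channel when the caches and the transmissions are designed together? How much do users with different channels have to give up for each other?}

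We answer the first question exactly for large systems, and the second up to a small factor. Our contributions are as follows.
\begin{itemize}
\item[1)] We give an explicit formula $C(m)$ for the many-user capacity (Theorem~\ref{th:main}). The converse holds for all \emph{local} codes, in which either the encoder uses only requested files or the files are cached separately. No linearity is assumed. The encoding functions of \cite[Sec.~IV-C]{DGPK} use only requested files, so for such encoders the formula is optimal over all placements.
\item[2)] We show that the same formula bounds the rates of each class of users in a heterogeneous system. A threshold rule achieves a fraction $(3+m)/4$ of all these bounds simultaneously (Theorem~\ref{th:threshold}). For identical fading laws, and for static or on-off channels of different strengths, this determines the optimal alpha-fair utility in the limit (Corollary~\ref{cor:fair}).
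\item[3)] For codes that are not local, we show that the threshold rule is within a factor of two (Theorem~\ref{th:all}).
\end{itemize}
We do not know whether the exact formula holds without locality. Already for a channel without fading, this would close the factor-two gap of \cite{YMA2} for large systems.

\subsection{Related work}

On the error-free link, the scheme of \cite{MN} is optimal under uncoded placement when there are at least as many files as users \cite{WTP,YMA1}. Uncoded placement is within a factor $2.00884$ of optimal in general \cite{YMA2}; see also \cite{WBW}. The staggered demands in our converse are modeled on the proof of the second converse of \cite{YMA2}. In our reading, that proof already yields the optimality of \cite{MN} for separately cached files on an error-free link, and we claim no novelty for this case. With fading there is no common received signal. The new elements here are a reference receiver whose gain increases during the argument, and a scale-invariant weighting under which the cost of increasing it cancels.

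For static degraded channels, bounds and approximate characterizations appear in \cite{BWY,AG,LZSE,JLEC}. The work \cite{RMM} treats a deterministic fading model with uncoded placement and no transmitter state information. The closest work in the many-user regime is \cite{CGKY}. It proves that a threshold policy is asymptotically optimal among policies that select a group in each slot and serve it at the rate of its weakest member.

Our schemes combine known tools: the placements of \cite{MN,MNdec}, the marginal-utility power allocation of \cite{Tse}, and broadcasting with receiver side information \cite{Tuncel}. The last of these was used against the worst-user effect in \cite{ZBE}. The Gaussian step of our converse is that of Bergmans \cite{Bergmans}.

\section{System Model and Problem Formulation}

\subsection{Channel Model}

Logarithms are natural. A server transmits to $K$ users during $n$ slots of $T$ channel uses each. In slot $i$, user $k$ receives
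\[
Y_{k,i}=\sqrt{h_{k,i}}\,X_i+\nu_{k,i},\qquad X_i\in\mathbb{C}^T,
\]
where $\nu_{k,i}$ is standard complex Gaussian noise. The gains are independent across users and i.i.d.\ across slots. We write $h_{k,i}=q_k(\xi_{k,i})$, where the states $\xi_{k,i}$ are independent and uniform on $(0,1)$, and $q_k:(0,1)\to[0,\infty)$ is nonincreasing. Every fading distribution has this form, and we call $q_k$ the \emph{law} of user $k$. A small state means a strong channel. We assume $0<\int_0^1\log(1+Pq_k(v))\,dv<\infty$, where $P$ is the transmit power.

All nodes know the collection $\xi$ of states. The converses allow this knowledge to be noncausal, while our schemes use only the past and current states.

\subsection{Placement and Delivery}

The library consists of independent uniform files $W_1,\dots,W_N$, each of entropy $F$. The cache $Z_k$ is a function of the library with $H(Z_k)\le mNF$, where $0<m<1$.

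After placement, user $k$ requests a set of $\ell_k\le\ell$ files. The sets of different users may overlap. The input is a function of the library, the requests and $\xi$. It satisfies $\EE\|X_i\|^2\le PT$ for every slot, every request pattern and every value of $\xi$. Each user decodes from its outputs, its cache, the requests and $\xi$.

\begin{definition}[Achievable rates]
The rates $r_k=\ell_k\rho$, $k=1,\dots,K$, are achievable if there are codes with $n\to\infty$ and $F/(nT)\to\rho$ whose error probability tends to zero for every request pattern.
\end{definition}

\begin{definition}[Local codes]
A code is local if at least one of the following holds.
\begin{enumerate}
\item[(L1)] The input depends on the library only through the files requested by some user. The placement is arbitrary.
\item[(L2)] Each cache is a tuple $(Z_{k,1},\dots,Z_{k,N})$ in which $Z_{k,f}$ is an arbitrary function of $W_f$. The encoder is arbitrary.
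\end{enumerate}
\end{definition}

Every code with uncoded placement is local.

\section{The Fair File Delivery Problem}

Let $g$ be continuous and nondecreasing on $[0,\infty)$, and let $\omega_k\in[0,1]$. This includes the alpha-fair utilities of \cite{DGPK}. The fair delivery problem is to find
\[
g^*=\sup\frac1K\sum_{k=1}^K\omega_k\,g(r_k),
\]
where the supremum is over all $\ell_1,\dots,\ell_K\le\ell$ and all rates achievable by local codes.

\subsection{Capacity}

For a law $q$ and a number $\tau\in(0,1)$, define
\begin{equation}\label{eq:J}
A(u,z)=\int_0^u\frac{q(v)}{1+q(v)z}\,dv,\qquad
w(u)=\frac{\tau-u}{1-u},\qquad
J(\tau)=\int_0^P\max_{0\le u\le\tau}w(u)A(u,z)\,dz,
\end{equation}
and
\begin{equation}\label{eq:C}
C(m)=\inf_{m<\tau<1}\frac{J(\tau)}{\tau-m}.
\end{equation}
Here $A(u,z)\,dz$ is the per-user rate of a layer of power $dz$, sent above interference of power $z$ to the strongest fraction $u$ of the users. The parameter $\tau$ is a multiplier for the cache constraint.

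\begin{theorem}[Many-user capacity]\label{th:main}
For every $q,P,m$ and $\delta>0$ there is an integer $K_0$ with the following properties.
\begin{enumerate}
\item[(a)] If $K\ge K_0$ and all users have law $q$, a common rate of at least $C(m)-\delta$ is achievable, for every $N$, by codes satisfying both (L1) and (L2).
\item[(b)] If $N\ge K_0\ell$, then in every rate vector achievable by local codes, fewer than $K_0$ users with law $q$ have rate $C(m)+\delta$ or more. This holds whatever the number and the laws of the other users.
\end{enumerate}
In particular, for i.i.d.\ fading the largest common rate of local codes tends to $C(m)$ as $K\to\infty$ and $N/\ell\to\infty$.
\end{theorem}
\begin{proof}
See Section~\ref{sec:nested} and Appendix~\ref{app:ach} for (a), and Appendix~\ref{app:conv} for (b).
\end{proof}

\subsection{Users with Different Laws}

For a law $q$, put
\[
\theta(m)=\frac1{1-m}\int_0^m\log(1+Pq(v))\,dv.
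\]
We write $\theta_k$ and $C_k$ for the values of $\theta(m)$ and $C(m)$ under the law $q_k$.

\begin{theorem}[Threshold rule]\label{th:threshold}
For all $K$, $N$ and $q_1,\dots,q_K$, any rates $r_k=\ell_k\rho$ with $r_k<\theta_k$ for all $k$ are achievable by local codes. Moreover,
\begin{equation}\label{eq:ratio}
\frac{3+m}{4}\,C_k\le\theta_k\le C_k,
\end{equation}
and $\theta_k=C_k$ if $q_k$ takes only one nonzero value.
\end{theorem}
\begin{proof}
See Section~\ref{sec:thr} and Appendix~\ref{app:formula}.
\end{proof}

\begin{corollary}\label{cor:fair}
Let the laws belong to a fixed finite set, and let $K$, $\ell$ and $N/\ell$ tend to infinity. Then
\[
\frac1K\sum_k\omega_k\,g(\theta_k)-o(1)\le g^*\le\frac1K\sum_k\omega_k\,g(C_k)+o(1).
\]
The upper bound is attained up to $o(1)$ if all users have the same law, or if each law takes only one nonzero value.
\end{corollary}
\begin{proof}
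All achievable rates are bounded, by \eqref{eq:single} below. The boundedly many exceptions in Theorem~\ref{th:main}(b) therefore contribute $o(1)$, and letting $\delta\to0$ gives the upper bound. The other claims follow from Theorems~\ref{th:main}(a) and~\ref{th:threshold}, since vectors $(\ell_k\rho)_k$ approximate $(\theta_k)_k$ from below as $\ell\to\infty$.
\end{proof}

In these two cases a single operating point is asymptotically optimal for every fairness objective.

\begin{theorem}[Arbitrary codes]\label{th:all}
Fix $q,P,m$ and $\delta>0$, and let $N/\ell$ be large enough. In every achievable rate vector, whether or not the codes are local, fewer than $\lfloor1/m\rfloor$ users with law $q$ have rate $2\theta(m)+\delta$ or more.
\end{theorem}
\begin{proof}
See Appendix~\ref{app:all}.
\end{proof}

\section{Proposed Delivery Schemes}

Both schemes keep one long codeword for each user subset and send its next $T$ symbols whenever that subset is scheduled. They use independent Gaussian codebooks. Since there are finitely many request patterns, one choice of codebooks serves all of them. A codebook of positive rate has exponentially many words, so its empirical mean and power concentrate at all positions. An arbitrarily small power back-off then meets the constraint in every slot. We omit such back-offs in power and rate from the formulas.

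\subsection{Threshold Rule}\label{sec:thr}

Split each file into subfiles indexed by the sets $\Jc\subseteq\{1,\dots,K\}$. Subfile $\Jc$ has size $m^{|\Jc|}(1-m)^{K-|\Jc|}F$ and is stored by the users in $\Jc$, as in \cite{MNdec}.

The message for a set $\Sc$ is the tuple that contains, for each $k\in\Sc$, subfile $\Sc\setminus\{k\}$ of every file requested by $k$. The whole tuple indexes one codebook. In slot $i$ the server schedules the set $\{k:\xi_{k,i}\le m\}$.

The set $\Sc$ is scheduled in a fraction $p_\Sc=m^{|\Sc|}(1-m)^{K-|\Sc|}$ of the slots. A user $k\in\Sc$ has cached all components of the message except its own, and searches only among the codewords consistent with them. Its own component has rate $r_kp_\Sc(1-m)/m$, and its state in these slots is uniform on $(0,m)$. Decoding is therefore reliable if
\[
r_k\,p_\Sc\frac{1-m}{m}<\frac{p_\Sc}{m}\int_0^m\log(1+Pq_k(v))\,dv,
\]
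that is, if $r_k<\theta_k$. Each user obtains all its missing subfiles in this way. This proves the first claim of Theorem~\ref{th:threshold}.

\subsection{Nested Superposition}\label{sec:nested}

Let all users have law $q$ and request one file each; several files are served one after another. Fix power levels $0=z_0\le z_1\le\dots\le z_K=P$. In each slot, sort the users by increasing state. Let $h_{(1)}\ge\dots\ge h_{(K)}$ be their gains and let $\Sc_j$ consist of the first $j$ users. The server superposes $K$ layers. Layer $j$ has power $z_j-z_{j-1}$ and carries the codeword of $\Sc_j$.

A user decodes the messages of the sets that contain it, in decreasing order of size. If it belongs to $\Sc_j$ in some slot, it also belongs to $\Sc_{j+1},\dots,\Sc_K$. It has thus removed all higher layers before it decodes layer $j$, and it treats the lower layers as noise. Given $\Sc_j=\Sc$, the rank of a member of $\Sc$ is uniform on $\{1,\dots,j\}$ and independent of the sorted gains. Each message for a set of size $j$ can therefore have rate $R_j/\binom Kj$, where
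\begin{equation}\label{eq:Rj}
R_j=\EE\,\frac1j\sum_{a=1}^j\log\frac{1+h_{(a)}z_j}{1+h_{(a)}z_{j-1}}.
\end{equation}

Each file has one part for each layer. Part $j$ consists of $\binom K{j-1}$ subfiles of rate $R_j/\binom Kj$, one stored by each set of $j-1$ users. As in \cite{MN}, the message for $\Sc$ is the XOR over $k\in\Sc$ of subfile $\Sc\setminus\{k\}$ of the file requested by $k$. The file rate and the cached amount per file are
\begin{equation}\label{eq:rc}
r^{(K)}=\sum_{j=1}^K\frac{jR_j}{K-j+1},\qquad
c^{(K)}=\sum_{j=1}^K\frac{j-1}{K}\cdot\frac{jR_j}{K-j+1}.
\end{equation}

\subsection{Performance Analysis}

Appendix~\ref{app:ach} chooses the power levels so that \eqref{eq:rc} leads to $C(m)$. We outline here why no local code does better.

\begin{proof}[Sketch of proof of Theorem~\ref{th:main}(b)]
Run the code in many rounds with the same caches. Group $L$ requests files $L,L-1,L-2,\dots$ in successive rounds. Associate with the point $(t,s)$ the uncertainty about files $1,\dots,s$ that remains after $t$ rounds, when the later files are known.

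Group $L$ moves along the diagonal $t+s=L$, since it decodes one file per round. A reference receiver without a cache moves along each row, where $s$ is constant. We give the reference outputs to the users, and raise the reference gain as $t/L$ grows. A user learns from such an increase only in slots where its own gain is below the reference gain. This is where the competition for the strong slots enters.

We weight diagonal $L$ by $1/L^2$ and row $s$ by $(1-\tau)/s^2$, and use the reference gain $q(u)$ where $t/L=w(u)$. The terms caused by raising the gain then cancel. What remains at each point is a difference of mutual informations of stronger and weaker receivers, which is maximized by a Gaussian input. These maxima integrate to at most $J(\tau)$. The full proof is in Appendix~\ref{app:conv}.
\end{proof}

\section{Numerical Examples}

We take $m=0.6$ and $P=10$, as in \cite{DGPK}. Rates are per user, in nats per channel use, for $K\to\infty$.

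For Rayleigh fading with unit mean, $q(v)=\log(1/v)$. Then $\theta(m)\approx3.94$, and \eqref{eq:ratio} gives $C(m)\le4.39$.

For comparison, consider policies that send XOR messages decoded within each slot, as in \cite{DGPK}. A user must receive an amount $(1-m)F$ per file. The weighted sum rate formula of \cite[Sec.~IV-B]{DGPK}, with weight $|\Jc|$ on the set $\Jc$, gives
\[
\frac{1-m}{K}\sum_kr_k\le\EE\int_0^P\max_j\frac jK\,\frac{h_{(j)}}{1+h_{(j)}z}\,dz
\;\longrightarrow\;\int_0^P\max_{x\ge0}\frac{xe^{-x}}{1+xz}\,dz
=\int_{x_0}^1\Big(\frac2x-1\Big)e^{-x}dx,
\]
where $x_0=2/(1+\sqrt{1+4P})$. The limit is the expected rate of the broadcast approach \cite{SS}. The mean rate of these policies is thus at most $2.84$. The threshold rule is about $39\%$ faster, and the ratio of the two expressions tends to $em(1+\log(1/m))\approx2.46$ as $P\to0$.

For static channels with two classes of gains $1$ and $0.2$, Corollary~\ref{cor:fair} shows that the rates $1.5\log11\approx3.60$ and $1.5\log3\approx1.65$ are optimal for every value of alpha. Neither class loses anything from the presence of the other.

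\section{Conclusions}

We determined the many-user capacity of the cache-aided fading Gaussian broadcast channel for local codes. Coding in the caches gives no asymptotic gain in this class, whereas coding across slots can give a large one.

Three limitations remain. The exact converse needs locality. The exact joint region for several general fading laws is known only up to the factor in \eqref{eq:ratio}. Finally, the results are asymptotic: our $K_0$ is at least exponential in $1/\delta$, and both schemes need a number of slots exponential in $K$.

\section{Appendix: Proofs}

\subsection{Properties of the Capacity Formula}\label{app:formula}

For $0<u\le\tau$, define
\begin{equation}\label{eq:Gamma}
\Gamma(u)=\max_{0\le z\le P}\Big\{-w'(u)\int_0^u\log(1+q(v)z)\,dv-w(u)\log(1+q(u)z)\Big\}.
\end{equation}
Note that $1-w(u)=(1-\tau)/(1-u)$ and $-w'(u)=(1-\tau)/(1-u)^2$.

\begin{lemma}\label{lem:J}
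(i) For $z>0$, the largest maximizer $u(z)$ in \eqref{eq:J} lies in $(0,\tau)$ and is nondecreasing in $z$.

(ii) The function $\Gamma$ is nonnegative, bounded and nondecreasing, and $\int_0^\tau\Gamma(u)\,du\le J(\tau)$.
\end{lemma}
\begin{proof}
(i) The product $wA$ vanishes at $u=0$ and $u=\tau$ and is positive in between. For $z<z'$, the ratio $A(u,z')/A(u,z)$ is a weighted average over $v<u$ of $(1+q(v)z)/(1+q(v)z')$, which is nondecreasing in $v$. So this ratio is nondecreasing in $u$. Multiplying the objective by it cannot decrease the largest maximizer.

(ii) Taking $z=0$ shows $\Gamma\ge0$. Both terms in \eqref{eq:Gamma}, with their signs, are nondecreasing in $u$, and $\Gamma(\tau)<\infty$. The expression in braces vanishes at $z=0$, and for almost every $u$ its $z$-derivative is $-\partial_u(wA)$. Hence
\[
\int_0^\tau\Gamma(u)\,du\le\int_0^P\!\!\int_0^\tau\big[-\partial_u\big(w(u)A(u,z)\big)\big]^+du\,dz.
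\]
On $[0,\tau]$, both $w$ and $A(\cdot,z)$ are nonnegative and concave; the first decreases and the second is nondecreasing. Their product is therefore concave. Since it vanishes at $\tau$, the inner integral equals its maximum.
\end{proof}

\begin{proof}[Proof of the remaining claims of Theorem~\ref{th:threshold}]
We have $\int_0^PA(m,z)\,dz=(1-m)\theta$. Choosing $u=m$ in \eqref{eq:J} gives $J(\tau)\ge(\tau-m)\theta$ for $\tau>m$, so $C\ge\theta$.

By concavity, $A(u,z)\le\max\{1,u/m\}A(m,z)$. Also $w(u)\le\tau$ and $uw(u)\le(1-\sqrt{1-\tau})^2$. For $\tau=4m/(1+m)^2$ the last bound equals $m\tau$. Thus $J(\tau)\le\tau(1-m)\theta$, and
\[
C\le\frac{\tau(1-m)}{\tau-m}\,\theta=\frac{4\theta}{3+m}.
\]

Suppose that the gain equals $h$ with probability $p$ and is zero otherwise. Then $J(\tau)=\log(1+Ph)\max_uw(u)\min\{u,p\}$. If $p\ge m$, take $\tau=m(2-m)$, for which $uw(u)\le m^2$. If $p<m$, let $\tau\to1$. In both cases $C\le\min\{m,p\}\log(1+Ph)/(1-m)=\theta$.
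\end{proof}

\subsection{Proof of Theorem~\ref{th:main}(a)}\label{app:ach}

Fix $\tau$ and assign power level $z$ to layer $j(z)=\lceil Ku(z)\rceil$. By Lemma~\ref{lem:J}(i), this defines levels $z_0\le\dots\le z_K$. Let $\hat A$ be the function $A$ for the empirical law $\hat q(v)=h_{(\lceil Kv\rceil)}$. Equations \eqref{eq:Rj} and \eqref{eq:rc} become
\[
\big(r^{(K)},c^{(K)}\big)=\int_0^P\frac{\EE\hat A(j(z)/K,z)}{1-(j(z)-1)/K}\Big(1,\frac{j(z)-1}K\Big)dz.
\]
The denominators are at least $1-\tau$. Integrating first over $z$ gives
\[
\EE\int_0^P\sup_u|\hat A(u,z)-A(u,z)|\,dz\le\EE\int_0^1\big|\log(1+P\hat q(v))-\log(1+Pq(v))\big|\,dv.
\]
The right side tends to zero, because the empirical quantiles of an integrable variable converge in $L^1$. By dominated convergence,
\[
\big(r^{(K)},c^{(K)}\big)\to(r_\tau,c_\tau)=\int_0^P\frac{A(u(z),z)}{1-u(z)}\,(1,u(z))\,dz,
\qquad\tau r_\tau-c_\tau=J(\tau).
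\]

We may time-share these schemes, and we may add to each file a part that all users store. Let $\Ac$ be the set of pairs $(r,c)$ such that, for every $\epsilon>0$ and all large $K$, a scheme so obtained has rate at least $r-\epsilon$ and cached amount at most $c+\epsilon$. This set is closed and convex. It contains $(0,0)$ and every $(r_\tau,c_\tau)$, and it is closed under adding nonnegative multiples of $(0,1)$ and $(1,1)$.

Write $C=C(m)$ and suppose $(C,mC)\notin\Ac$. By separation there are $\alpha,\beta$ with
\[
(\alpha-\beta m)C>\sup_{(r,c)\in\Ac}(\alpha r-\beta c)\ge0.
\]
Finiteness of the supremum forces $\beta\ge0$ and $\alpha\le\beta$. Hence $\beta>0$, and we may take $\beta=1$ and $m<\alpha\le1$. For $m<\tau<\alpha$, the supremum is at least $\tau r_\tau-c_\tau=J(\tau)\ge(\tau-m)C$. Letting $\tau\to\alpha$ gives a contradiction.

Finally, $1/C(m)=\sup_{0<\tau<1}(\tau-m)/J(\tau)$ is positive, finite and convex in $m$, so $C$ is continuous on $(0,1)$. Apply the above with a slightly smaller $m$. For large $K$ this gives a rate of at least $C(m)-\delta$ and a cached fraction of at most $m$. \qed

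\subsection{Tools for the Converse}

From now on, all entropies and mutual informations are divided by $nT$.

\textbf{Coupled outputs:} The error probability of a user depends only on its own channel, so we may couple the noises as we wish. For each slot take an independent standard Brownian motion $\mathsf B_i$ in $\mathbb C^T$, and put
\[
Y_i^\gamma=\big(xX_i+\mathsf B_i(x)\big)_{0\le x\le\gamma}.
\]
The endpoint of this path is a sufficient statistic for $X_i$ and is equivalent to a channel output with gain $\gamma$. An output of lower gain is a function of any output of higher gain. We let user $k$ observe $Y_i^{h_{k,i}}$, and write
\[
Y_i^{\gamma,k}=Y_i^{\max\{\gamma,h_{k,i}\}}
\]
for its output enhanced by a reference receiver of gain $\gamma$.

If $O'$ is a function of $O$, and $Y$ is independent of $O$ given $(X_i,O')$, then
\begin{equation}\label{eq:drop}
I(X_i;Y|O)\le I(X_i,O;Y|O')=I(X_i;Y|O').
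\end{equation}

\begin{lemma}\label{lem:gauss}
Let $X$ be the input in a block of $n$ slots, and let $(X,U,\xi)$ be independent of the noise in that block. For a set $\Gc$ of users, $\gamma\ge0$ and $\mu\ge0$,
\[
\frac1{|\Gc|}\sum_{k\in\Gc}I(X;Y^{\gamma,k}|U,\xi)-\mu I(X;Y^\gamma|U,\xi)
\le\EE\max_{0\le z\le P}\Big\{\frac1{|\Gc|}\sum_{k\in\Gc}\log(1+\max\{\gamma,h_k\}z)-\mu\log(1+\gamma z)\Big\}.
\]
\end{lemma}
\begin{proof}
Fix $\xi$ and put $O_i=(U,Y^\gamma_{<i})$. By the chain rule and \eqref{eq:drop},
\[
I(X;Y^\gamma|U)=\sum_iI(X_i;Y_i^\gamma|O_i),\qquad
I(X;Y^{\gamma,k}|U)\le\sum_iI(X_i;Y_i^{\gamma,k}|O_i).
\]
By the power constraint there is $\zeta_i\in[0,P]$ with $nI(X_i;Y_i^\gamma|O_i)=\log(1+\gamma\zeta_i)$. If $\gamma=0$, take $\zeta_i=P$. For every $h\ge\gamma$ we then have
\[
nI(X_i;Y_i^h|O_i)\le\log(1+h\zeta_i).
\]
For $\gamma=0$ this is the Gaussian capacity bound. For $\gamma>0$ it follows from the conditional entropy power inequality \cite{Bergmans}, which here reads
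\[
\gamma^{-1}e^{nI(X_i;Y_i^\gamma|O_i)}\ge h^{-1}e^{nI(X_i;Y_i^h|O_i)}+\gamma^{-1}-h^{-1}.
\]
Sum over $i$ and average over $\xi$.
\end{proof}

\textbf{Random choice of files:} Let $\pi$ be a uniformly random ordering of the files, and let $Z$ be a function of the library. The numbers
\[
a_f=\EE_\pi I(W_{\pi(f)};Z\,|\,W_{\pi(1)},\dots,W_{\pi(f-1)})
\]
sum to $H(Z)$. They are nondecreasing because the files are independent. Hence
\begin{equation}\label{eq:order}
a_f\le\frac{H(Z)}{N-f+1}.
\end{equation}
Also $a_1+\dots+a_f\le fH(Z)/N$. With Fano's inequality, this gives the single-user bound
\begin{equation}\label{eq:single}
(1-m)r_k\le\int_0^1\log(1+Pq_k(v))\,dv.
\end{equation}

\textbf{Sums over cones:} For a function $\Phi$ on $\{0,\dots,B\}^2$ and $x\in[0,1)$, put
\[
p_x(L)=\big(\lceil xL\rceil,\;L-\lceil xL\rceil\big),\qquad
\langle\Phi\rangle_x=\sum_{L=1}^B\frac{\Phi(p_x(L))}{L^2}.
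\]

\begin{lemma}\label{lem:cone}
Suppose that $\Phi(t,0)=0$ for all $t$, and that $\Phi$ changes by at most $\Lambda$ when one argument changes by one. For $0\le x\le x'\le\tau<1$,
\[
\sum_{L=1}^B\ \sum_{xL\le t<x'L}\frac{\Phi(t,L-t)-\Phi(t+1,L-t)}{(L-t)^2}
=\frac{\langle\Phi\rangle_x}{1-x}-\frac{\langle\Phi\rangle_{x'}}{1-x'}+O_\tau(\Lambda),
\]
where the implied constant does not depend on $B$.
\end{lemma}
\begin{proof}
By subtraction it suffices to treat $x=0$. Group the terms by $s=L-t$. In row $s$ the index $t$ satisfies $0\le t<x's/(1-x')$ and $t\le B-s$, and the sum telescopes. The second constraint is inactive when $s\le(1-x')B$. For the other rows, the subtracted end values contribute $O_\tau(\Lambda)$ in total, because $|\Phi(t,s)|\le\Lambda s$. The left side is thus
\begin{equation}\label{eq:rows}
\langle\Phi\rangle_0-\sum_{1\le s\le(1-x')B}\frac1{s^2}\,\Phi\Big(\Big\lceil\frac{x's}{1-x'}\Big\rceil,s\Big)+O_\tau(\Lambda).
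\end{equation}
For real $y\in[0,B]$ let $\varphi(y)=\Phi(\lfloor x'y\rfloor,\lfloor(1-x')y\rfloor)$. Then $|\varphi(y)|\le\Lambda y$ and $|\varphi(y)-\varphi(y')|\le\Lambda(|y-y'|+2)$. Rounding an argument, or replacing the term of index $s$ by an integral over a unit interval, costs $O_\tau(\Lambda/s^2)$, and these errors are summable. Therefore
\[
\langle\Phi\rangle_{x'}=\int_1^B\frac{\varphi(y)}{y^2}\,dy+O_\tau(\Lambda).
\]
In the same way, after the substitution $s=(1-x')y$, the sum in \eqref{eq:rows} equals $(1-x')^{-1}\int_1^B\varphi(y)y^{-2}dy+O_\tau(\Lambda)$.
\end{proof}

\subsection{Proof of Theorem~\ref{th:main}(b)}\label{app:conv}

Fix $\tau\in(m,1)$ with $J(\tau)/(\tau-m)<C(m)+\delta$. Let $Q$, $D$ and $B$ be integers to be chosen at the end, and let $N>(B+1)\ell$. Suppose that $BD$ users with law $q$ have rate at least $C(m)+\delta$. Split them into groups $\Gc_1,\dots,\Gc_B$ of size $D$. Let $\ell'$ be the least $\ell_k$ among them, and put $r=\ell'F/(nT)$. As $n\to\infty$, $r$ tends to a limit of at least $C(m)+\delta$. Below, $o(1)$ refers to $n\to\infty$.

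\textbf{Step 1: Requests.} Choose $\ell$ dummy files and $B$ bundles $V_1,\dots,V_B$ of $\ell'$ files each, all disjoint. Each bundle has entropy $r$. Run the code in $B$ rounds, with the same library and caches and with independent states and noise. In round $t\le L$, each user in $\Gc_L$ requests the bundle $V_{L-t+1}$. All remaining requests, of these and of all other users, are for dummy files.

Let $\Omega$ consist of the states of all rounds and the dummy files. Under (L2), add to it all other files outside the bundles. Under either assumption, every input is a function of $(V_1,\dots,V_B,\Omega)$, and $\Omega$ is independent of the bundles.

Put $m'=mN/(N-(B+1)\ell)$ and $\sigma_B=\sum_{L=1}^B1/L$. Take the dummy files, then $V_B,V_{B-1},\dots,V_1$, consecutively from a random ordering of the library. For every $k$ and $L$, the average over the ordering of
\[
I(V_{\le L};Z_k\,|\,V_{>L},\Omega)
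\]
is at most $m'rL$. Under (L1) this follows from \eqref{eq:order}. Under (L2) the mutual information is at most the sum of $H(Z_{k,f})$ over the files in $V_{\le L}$, whose average is $L\ell'H(Z_k)/N\le mrL$. We can therefore fix a choice of files such that
\begin{equation}\label{eq:start}
\sum_{L=1}^B\frac1{L^2}\cdot\frac1D\sum_{k\in\Gc_L}H(V_{\le L}\,|\,Z_k,V_{>L},\Omega)\ge(1-m')\,r\sigma_B.
\end{equation}
Locality is not used after this step.

\textbf{Step 2: Two families of entropies.} For $j=0,\dots,Q$ let $u_j=j\tau/Q$ and $w_j=w(u_j)$, so that $0=w_Q<\dots<w_0=\tau$. For $j\ge1$ let
\[
\gamma_j=q(u_j),\qquad\mu_j=\frac{1-\tau}{(1-w_j)^2}=\frac1{-w'(u_j)}.
\]
A subscript $[t]$ denotes all slots of the first $t$ rounds, and a subscript $(t)$ denotes the slots of round $t$. Define
\begin{align*}
U_j(t,s)&=\big(Y^{\gamma_j}_{[t]},V_{>s},\Omega\big),\\
\Phi_j(t,s)&=H\big(V_{\le s}\,|\,U_j(t,s)\big),&&0\le t,s\le B,\\
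\Psi_j(t,s)&=\frac1D\sum_{k\in\Gc_{t+s}}H\big(V_{\le s}\,|\,Y^{\gamma_j,k}_{[t]},Z_k,V_{>s},\Omega\big),&&1\le t+s\le B.
\end{align*}
Clearly $\Psi_j\le\Phi_j$ and $\Phi_j(0,s)=rs$. Moreover,
\[
f_j(t,s):=\Phi_j(t,s)-\Phi_j(t+1,s)=I\big(X_{(t+1)};Y^{\gamma_j}_{(t+1)}\,|\,U_j(t,s)\big)\in[0,\log(1+\gamma_1P)],
\]
and $\Phi_j(t,s)-\Phi_j(t,s-1)=H(V_s|U_j(t,s))\in[0,r]$. So Lemma~\ref{lem:cone} applies to each $\Phi_j$ with $\Lambda=r+\log(1+\gamma_1P)$.

\textbf{Step 3: One round.} Let $s\ge1$ and $t+s\le B$. In round $t+1$, each user $k\in\Gc_{t+s}$ decodes $V_s$. Conditioning on $Y^{\gamma_j,k}_{(t+1)}$ lowers its term in $\Psi_j(t,s)$ by a mutual information, which we bound using \eqref{eq:drop}. Conditioning further on $V_s$ lowers it by $o(1)$, by Fano's inequality. Thus
\begin{equation}\label{eq:round}
\Psi_j(t,s)-\Psi_j(t+1,s-1)\le b_j(t,s)+o(1),
\end{equation}
where
\[
b_j(t,s)=\frac1D\sum_{k\in\Gc_{t+s}}I\big(X_{(t+1)};Y^{\gamma_j,k}_{(t+1)}\,|\,U_j(t,s)\big).
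\]

For independent gains $h,h_1,\dots,h_D$ with law $q$, let
\[
\eta_D=\max_{1\le j\le Q}\EE\sup_{0\le z\le P}\Big|\frac1D\sum_{k=1}^D\log(1+\max\{\gamma_j,h_k\}z)-\EE\log(1+\max\{\gamma_j,h\}z)\Big|.
\]
The summands are continuous in $z$ and dominated by their integrable values at $z=P$. By the uniform law of large numbers, $\eta_D\to0$ as $D\to\infty$ for fixed $Q$. We also have
\[
\EE\log(1+\max\{\gamma_j,h\}z)=\int_0^{u_j}\log(1+q(v)z)\,dv+(1-u_j)\log(1+\gamma_jz)
\]
and $1-u_j-\mu_j=-\mu_jw_j$. Lemma~\ref{lem:gauss} and \eqref{eq:Gamma} now give
\begin{equation}\label{eq:bf}
b_j(t,s)-\mu_jf_j(t,s)\le\mu_j\Gamma(u_j)+\eta_D.
\end{equation}

\textbf{Step 4: Raising the reference gain.} We claim that for $1\le j<Q$,
\begin{equation}\label{eq:raise}
\Psi_{j+1}(t,s)-\Psi_j(t,s)\le(1-u_j)\big(\Phi_{j+1}(t,s)-\Phi_j(t,s)\big)+\frac{t\Lambda}{\sqrt D}.
\end{equation}
Fix the states, and number the slots of the first $t$ rounds as $i=1,\dots,tn$. By the chain rule, the difference of the $\Phi$ terms is $\sum_iI_i$, where
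\[
I_i=I\big(X_i;Y_i^{\gamma_j}\,|\,Y^{\gamma_j}_{<i},Y^{\gamma_{j+1}}_{[t]},V_{>s},\Omega\big)\in[0,\Lambda/n].
\]
Likewise, the difference of the terms of user $k$ in $\Psi$ is the sum over $i$ of
\begin{equation}\label{eq:term}
I\big(X_i;Y_i^{\gamma_j,k}\,|\,Y^{\gamma_j,k}_{<i},Y^{\gamma_{j+1},k}_{[t]},Z_k,V_{>s},\Omega\big).
\end{equation}
If $\xi_{k,i}\le u_j$, then $h_{k,i}\ge\gamma_j$ and \eqref{eq:term} is zero. Otherwise $Y_i^{\gamma_j,k}=Y_i^{\gamma_j}$. In that case, replace $Y_i^{\gamma_{j+1},k}$ in the conditioning by the weaker output $Y_i^{\gamma_{j+1}}$. This cannot decrease \eqref{eq:term}, since both are functions of $Y_i^{\gamma_j}$. Next use \eqref{eq:drop} to remove $Z_k$ and to replace the enhanced outputs of the other slots by the reference outputs. This shows that \eqref{eq:term} is at most $I_i$.

The average over the group is therefore at most $\sum_i\phi_iI_i$, where $\phi_i$ is the fraction of its users with $\xi_{k,i}>u_j$. Although $I_i$ depends on the states, we always have
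\[
\phi_iI_i\le(1-u_j)I_i+\frac\Lambda n\,|\phi_i-(1-u_j)|.
\]
Since $\EE|\phi_i-(1-u_j)|\le D^{-1/2}$, averaging over the states proves \eqref{eq:raise}.

\textbf{Step 5: Summing along a diagonal.} Fix $L$ and start from $\Psi_Q(0,L)$. For $j=Q,Q-1,\dots,1$, apply \eqref{eq:round} at the points $(t,L-t)$ with $w_jL\le t<w_{j-1}L$. This leads from $p_{w_j}(L)$ to $p_{w_{j-1}}(L)$. If $j>1$, pass there from $\Psi_j$ to $\Psi_{j-1}$ by \eqref{eq:raise}. If $j=1$, finish with $\Psi_1\le\Phi_1$. Add these inequalities, and add and subtract $(1-u_Q)\Phi_Q(0,L)=(1-\tau)rL$. The result is
\begin{align}
\Psi_Q(0,L)\le{}&(1-\tau)rL+\sum_{j=1}^Q\ \sum_{w_jL\le t<w_{j-1}L}b_j(t,L-t)+L\Big(\frac{Q\Lambda}{\sqrt D}+o(1)\Big)\nonumber\\
&+\sum_{j=1}^Q\Big[(1-u_{j-1})\Phi_j\big(p_{w_{j-1}}(L)\big)-(1-u_j)\Phi_j\big(p_{w_j}(L)\big)\Big].\label{eq:diag}
\end{align}

\textbf{Step 6: Summing over the diagonals.} Multiply \eqref{eq:diag} by $L^{-2}$ and sum over $L\le B$. Since $1-u_j=(1-\tau)/(1-w_j)$, Lemma~\ref{lem:cone} shows that the $j$th bracket contributes
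\begin{align*}
(1-\tau)\Big[\frac{\langle\Phi_j\rangle_{w_{j-1}}}{1-w_{j-1}}-\frac{\langle\Phi_j\rangle_{w_j}}{1-w_j}\Big]
&=-(1-\tau)\sum_{L=1}^B\ \sum_{w_jL\le t<w_{j-1}L}\frac{f_j(t,L-t)}{(L-t)^2}+O_\tau(\Lambda)\\
&\le-\mu_j\sum_{L=1}^B\ \sum_{w_jL\le t<w_{j-1}L}\frac{f_j(t,L-t)}{L^2}+O_\tau(\Lambda).
\end{align*}
The inequality uses $f_j\ge0$ and $L-t\le(1-w_j)L$.

Each $b_j$ is now paired with $-\mu_jf_j$ at the same point and with the same weight, so \eqref{eq:bf} applies. The total weight of the points with index $j$ is at most $(w_{j-1}-w_j)\sigma_B+2$. Since $-w'$ is increasing, $(w_{j-1}-w_j)\mu_j\le\tau/Q$. Bound the left side by \eqref{eq:start} and divide by $\sigma_B$. We obtain
\begin{equation}\label{eq:final}
(\tau-m')\,r\le\frac\tau Q\sum_{j=1}^Q\Gamma(u_j)+\eta_D+\frac{Q\Lambda}{\sqrt D}+O\Big(\frac{1+\Lambda}{\log B}\Big)+o(1),
\end{equation}
where the implied constant depends only on $q,P,\tau$ and $Q$.

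By Lemma~\ref{lem:J}(ii), the first term on the right tends to a limit of at most $J(\tau)$ as $Q\to\infty$. Given $\epsilon>0$, choose $Q$, then $D$, then $B$, so that the right side of \eqref{eq:final} is at most $J(\tau)+\epsilon(1+r)+o(1)$. Then choose $K_0\ge BD$ so large that $N\ge K_0\ell$ implies $N>(B+1)\ell$ and $m'\le m+\epsilon$. These choices depend only on $q,P,m,\tau$ and $\epsilon$. Letting $n\to\infty$ gives
\[
\lim r\le\frac{J(\tau)+\epsilon}{\tau-m-2\epsilon}.
\]
For small $\epsilon$ this is less than $C(m)+\delta$, a contradiction. \qed

\subsection{Proof of Theorem~\ref{th:all}}\label{app:all}

We adapt the successive decoding bound of \cite{WBW,YMA2}. Let $s=\lfloor1/m\rfloor$ and $\gamma=q(m)$, and put
\[
E_0=\log(1+\gamma P),\qquad E_1=\int_0^m\log\frac{1+q(v)P}{1+\gamma P}\,dv,
\]
so that $(1-m)\theta(m)=mE_0+E_1$. Take any $s$ users with law $q$, numbered $1,\dots,s$, and define $\ell'$ and $r$ for them as in Appendix~\ref{app:conv}. Let their requests contain disjoint bundles $V_1,\dots,V_s$ of $\ell'$ files, taken consecutively from a random ordering. By Fano's inequality,
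\[
H(V_k\,|\,Z_{\le k},V_{<k})\le I(V_k;Y^\gamma\,|\,Z_{\le k},V_{<k},\xi)+I(X;Y^{\gamma,k}\,|\,Y^\gamma,\xi)+o(1).
\]
The first terms on the right sum to at most $I(X;Y^\gamma|\xi)\le E_0$. Each second term is at most $E_1$, by Lemma~\ref{lem:gauss} with $\Gc=\{k\}$ and $\mu=1$. By \eqref{eq:order} applied to $Z_{\le k}$, the left side is on average at least $r(1-km'')$, where $m''=mN/(N-s\ell)$. Hence
\[
r\Big(s-\frac{s(s+1)}2m''\Big)\le E_0+sE_1+o(1)\le\frac{1-m}m\,\theta(m)+o(1).
\]
Now $m''\to m$ as $N/\ell\to\infty$, and
\[
s-\frac{s(s+1)}2m=\frac{1-m}{2m}+\frac{(1-sm)\big((s+1)m-1\big)}{2m}\ge\frac{1-m}{2m}.
\]
So for large $N/\ell$, the least rate among these $s$ users is below $2\theta(m)+\delta$. \qed

\end{document}
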